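\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\loc}{\operatorname{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Uniform limits of vacuum spacetimes]{Uniform limits of vacuum spacetimes: thin beams, pullback by corrugations and the failure of compensated compactness}
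\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth Lorentzian metric which is a uniform and weak $H^1$ limit of Ricci-flat metrics has zero scalar curvature. This compensated compactness theorem goes back to Burnett and to Green and Wald, and it says that gravitational waves can imitate only massless matter. We prove that it fails for uniform limits. In every dimension $n\geq8$ we construct smooth Ricci-flat Lorentzian metrics which converge uniformly to an explicit analytic metric of positive scalar curvature. For $n\geq 9$, the product of Minkowski space with any zone of the round two-sphere is a locally uniform limit of Ricci-flat metrics. In dimension four we obtain the same loss of masslessness for massless scalar fields and for massless Vlasov matter.
\end{abstract}

\maketitle
{\tiny\tableofcontents}

\section{Introduction}

Compensated compactness was created by Murat \cite{Mur} and Tartar \cite{Tar1} and put in microlocal form by G\'erard \cite{Ger} and Tartar \cite{Tar2}. It identifies the quadratic expressions which pass to weak limits along solutions of a system of PDEs. Its basic hypothesis is an $L^2$ bound, and one would like to know how much of this bound is needed. Pilipovi\'c and Prangoski \cite{PP} showed that it suffices to have it in those directions of the cotangent bundle which the quadratic form sees. Their final example is the weak continuity of a microlocalised Lagrangian of the wave equation on a Lorentzian manifold.

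The nonlinear counterpart of that example is the Einstein--Hilbert Lagrangian. Let $g_i$ be vacuum (i.e.\ Ricci-flat) Lorentzian metrics which converge uniformly to a smooth Lorentzian metric $g$. The limit need not be vacuum. However, if the first derivatives of $g_i$ are bounded, then
\begin{equation}\label{tracefree}
\Scal(g)=0;
\end{equation}
see Burnett \cite{Bur} and Green and Wald \cite{GW}. An $L^2$ bound on the derivatives is enough (Lemma \ref{lem-known}). Burnett conjectured that the limits with bounded derivatives are exactly the solutions of the Einstein--massless Vlasov system. Under gauge and regularity assumptions, such limits were shown to solve this system in \cite{HL1,GT,LR,HL2}; in \cite{HL1,GT,HL2} the Vlasov field is a microlocal defect measure. We refer to \cite{HL3} for a survey.

There are good reasons to ask whether the bound on the derivatives can be dropped altogether. Uniform limits arise when expanding spacetimes are rescaled \cite{Lott}. In Riemannian geometry, lower bounds on the scalar curvature survive uniform convergence \cite{Gro,Bam}. Moreover, Mondino, Ryborz and S\"amann \cite{MRS} recently proved, assuming uniform global hyperbolicity but no bound on derivatives, that smooth uniform limits of vacuum metrics satisfy the strong energy condition. They also note that the behaviour of general uniform limits is largely open. To the best of our knowledge, no smooth uniform limit of smooth vacuum metrics violating \eqref{tracefree} was known. We show the following:
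\begin{itemize}
\item[$(i)$] In every dimension $n\geq8$ there are smooth vacuum metrics which converge uniformly to an analytic metric with positive scalar curvature (Theorem \ref{thm-main}). Thus \eqref{tracefree}, and with it Burnett's conjecture, does not extend to uniform limits.
\item[$(ii)$] After uniformly bi-Lipschitz changes of coordinates, the same metrics converge weakly in $H^1_{\loc}$ to the same limit. So it is not enough that each of the two hypotheses behind \eqref{tracefree} holds in some coordinates.
\item[$(iii)$] For $n\geq9$ and every zone $\mathcal Z$ of the round sphere $\mathbb S^2$, the product $\RR^{1,n-3}\times\mathcal Z$ is a locally uniform limit of smooth vacuum spacetimes (Theorem \ref{thm-sphere}).
\item[$(iv)$] In dimension four, a metric with positive scalar curvature is a uniform limit of smooth Einstein--massless Vlasov spacetimes. It is also a uniform limit of Einstein--scalar field spacetimes whose massless fields tend uniformly to zero (Theorem \ref{thm-four}).
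\end{itemize}
We do not settle the vacuum problem for $4\leq n\leq7$. Still, $(iv)$ implies that also in dimension four the uniform limits of vacuum metrics do not form the Einstein--massless Vlasov class (Corollary \ref{cor-four}).

The mechanism is as follows. Two opposite beams of waves, with energy of order $\ep$ per unit length, trap each other in a filament of radius about $e^{-L/\ep}$. The logarithmic potential of the filament has depth of order one. Hence the energy of its static field is also of order $\ep$, and this energy gravitates like a cosmic string, whose stress tensor has a trace. An equilibrium of about $1/\ep$ filaments per unit area therefore produces scalar curvature. These metrics do not converge uniformly, since the potential wells do not flatten. However, inside a well time intervals shrink and lengths along the filament grow, and both effects can be imitated by wrinkling the world sheet of the filament in flat space. A change of coordinates thus makes the wells invisible.

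Several ingredients have well-known ancestors. The filaments are cylindrical versions of Wheeler's geons \cite{Whe} (see \cite{Fja} for single cylinders of Vlasov matter), and their size is the critical one of Cioranescu and Murat \cite{CM}. Logarithmic warping in codimension two also underlies the drawstrings of Kazaras and Xu \cite{KX}. The wrinkles are Nash--Kuiper corrugations \cite{Nash,Kui}, nested as in a snowflake curve. The gluing uses a balancing condition in the spirit of \cite{Kap} and an inner--outer decomposition as in \cite{DKW}.

In Section \ref{sec-prel} we reduce the field equations to an elliptic system in the plane. Section \ref{sec-corr} contains the change of coordinates and Section \ref{sec-glue} the construction of exact solutions. The statements $(i)$--$(iv)$ are derived in Section \ref{sec-app}. The solvability of the equations for a single filament is verified in Appendix \ref{app}.

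\section{Preliminaries}\label{sec-prel}

We write $a_\pm:=\max\{\pm a,0\}$, and we measure tensors and matrices in the Euclidean norm of the coordinates. Once and for all, we fix a radial $\chi\in\DD(B(0,2))$ on $\RR^2$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(0,1)$. The coordinates on $\RR^4$ are $(t,z,x,y)$, and $w:=(x,y)$. For an open interval $I$ we set $\Omega_I:=\{(t,z,x,y)\,|\,x\in I\}$. The operators $\nabla$, $\dv$, $\Delta$ and $\partial:=(\partial_x-i\partial_y)/2$ are those of the flat plane.

For comparison with our results, we recall why \eqref{tracefree} holds under an $H^1$ bound; the lemma is essentially that of \cite{Bur,GW}.

\begin{lemma}\label{lem-known}
If smooth vacuum metrics $g_i$ converge locally uniformly to a smooth Lorentzian metric $g$ and are bounded in $H^1_{\loc}$, then $\Scal(g)=0$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a test function, $h_i:=g_i-g$ and $\mathcal S_i(s):=\int\varphi\Scal(g+sh_i)\,d\mathrm{vol}_{g+sh_i}$. After an integration by parts, the integrand is a quadratic polynomial in the first derivatives of $g+sh_i$. Hence $\mathcal S_i(s)=\mathcal S_i(0)+c_is^2+o(1)$ in $\mathcal C^1([0,1])$. Since $g_i$ is vacuum, $\mathcal S_i(1)=0$ and
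$$\mathcal S_i'(1)=\int\langle\operatorname{Hess}_{g_i}\varphi-(\Box_{g_i}\varphi)g_i,h_i\rangle_{g_i}\,d\mathrm{vol}_{g_i}=o(1).$$
Thus $c_i\to0$ and $\int\varphi\Scal(g)\,d\mathrm{vol}_g=0$.
\end{proof}

\subsection{Metrics with two Killing fields}

Given functions $u=(W,\psi,\Gamma)$ of $w$ with $W>0$, set
$$g[u]:=W(-e^{2\psi}dt^2+e^{-2\psi}dz^2)+W^{-1/2}e^{2\Gamma}(dx^2+dy^2).$$
Let $\rho_t$ and $\rho_z$ be the values of the Ricci form on the unit vectors along $\partial_t$ and $\partial_z$. The formulae for warped products give
\begin{equation}\label{ricci}
\begin{gathered}
W^{1/2}e^{2\Gamma}(\rho_t-\rho_z)=\Delta W,\qquad W^{1/2}e^{2\Gamma}(\rho_t+\rho_z)=2\dv(W\nabla\psi),\\
\Ric_{xx}+\Ric_{yy}=-2\Delta\Gamma-2|\nabla\psi|^2-\Delta W/(2W),\\
-W\Ric(\partial,\partial)=\partial^2W-2\partial\Gamma\,\partial W+2W(\partial\psi)^2,
\end{gathered}
\end{equation}
and the remaining components vanish. Let $f$ be a further function of $w$ and let $P$ be $e^{2\Gamma}$ times a smooth function of $(W,\psi,f)$. We shall solve
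\begin{equation}\label{system}
\begin{aligned}
\Delta W&=P,& \dv(W\nabla\psi)&=-P_\psi/4,\\
\Delta\Gamma&=-|\nabla\psi|^2-|\nabla f|^2/2+P_W/2,\qquad& \dv(W\nabla f)&=-P_f/2,
\end{aligned}
\end{equation}
together with the constraint
\begin{equation}\label{hopf}
H:=\partial^2W-2\partial\Gamma\,\partial W+W\big(2(\partial\psi)^2+(\partial f)^2\big)=0.
\end{equation}
Every real function $v$ satisfies $4\bar\partial(W(\partial v)^2)=2\partial v\dv(W\nabla v)-|\nabla v|^2\partial W$. Therefore the equations for $W$ and $\Gamma$ alone imply
\begin{equation}\label{noether}
4\bar\partial H=\big(P_\psi+4\dv(W\nabla\psi)\big)\partial\psi+\big(P_f+2\dv(W\nabla f)\big)\partial f.
\end{equation}

\subsection{Scalar fields and vacuum metrics}\label{sub-scalar}

The Einstein--scalar field system for a four-dimensional metric $g$ and an $\RR^m$-valued function $\phi$ is
\begin{equation}\label{scalar}
\Ric(g)=\sum_{a=1}^md\phi_a^2,\qquad\Box_g\phi=0.
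\end{equation}
For $k>0$ and $\beta\geq0$, take
$$\phi:=\big(2^{-1/2}fe^{ik(t+z)},\,2^{-1/2}fe^{ik(t-z)},\,\beta z\big)\in\CC^2\times\RR=\RR^5.$$
When $\beta=0$ we omit the last component, so that $m=4$. We have $\sum d\phi_a^2=df^2+k^2f^2(dt^2+dz^2)+\beta^2dz^2$. By \eqref{ricci}, $(g[u],\phi)$ solves \eqref{scalar} if \eqref{system} and \eqref{hopf} hold with
\begin{equation}\label{Pscalar}
P=-2k^2W^{-1/2}e^{2\Gamma}f^2\sinh2\psi-B,\qquad B:=\beta^2W^{-1/2}e^{2\Gamma+2\psi}.
\end{equation}

Solutions of \eqref{scalar} lift to vacuum metrics by the Kaluza--Klein construction. Fix a linear isomorphism $\phi\mapsto\lambda$ of $\RR^m$ with $|\phi|^2=|\lambda|^2+\lambda_0^2/2$, where $\lambda_0:=\sum_{a=1}^m\lambda_a$. The metric
\begin{equation}\label{KK}
e^{-\lambda_0}g+\sum_{a=1}^me^{2\lambda_a}d\vartheta_a^2
\end{equation}
in dimension $4+m$ is Ricci-flat exactly when $\Box_g\lambda=0$ and $\Ric(g)=\sum_{a=1}^m d\lambda_a^2+d\lambda_0^2/2$, that is, when \eqref{scalar} holds.

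\subsection{Massless Vlasov matter}

The Einstein--massless Vlasov system asks for a function $\mathbf f\geq0$ on the future null vectors which is invariant under the geodesic flow and satisfies $\Ric_{ab}=\int v_av_b\,\mathbf f\,d^3v/|v|$ in orthonormal frames. Its solutions satisfy \eqref{tracefree}.

For the metric $g[u]$, the quantities $E:=-g(v,\partial_t)$ and $\nu:=\frac12\log(|g(v,\partial_z)|/E)$ are conserved. Take $\mathbf f:=k^2a(E)e^{-4\nu}a_\ep(\nu)$, where $a,a_\ep\in\DD((0,2))$ are nonnegative, $4\pi\int aE^3dE=1$, $a_\ep(\nu)\leq\nu$, and $a_\ep(\nu)=\nu$ on $[\ep^2,1]$. For either sign of $g(v,\partial_z)$ we have $d^3v/|v|=2W^{-1}Ee^{2\nu}dE\,d\nu\,d\varphi$ on $\{\nu<-\psi\}$, where $\varphi$ is the angle in the $w$-plane. Hence the Einstein equations read
\begin{gather*}
\rho_t-\rho_z=4k^2W^{-2}\Pi(\psi),\qquad\rho_t+\rho_z=-2k^2W^{-2}\Pi'(\psi),\qquad\Scal=0,\qquad\Ric(\partial,\partial)=0,\\
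\mbox{where}\quad\Pi(\psi):=\int_0^\infty a_\ep(\nu)\big(\sinh(2\psi+2\nu)\big)_-\,d\nu.
\end{gather*}
By \eqref{ricci}, these are \eqref{system} and \eqref{hopf} with
\begin{equation}\label{Pvlasov}
f=0,\qquad P=4k^2W^{-3/2}e^{2\Gamma}\Pi(\psi).
\end{equation}
The function $\Pi$ is smooth and vanishes on $[0,\infty)$. For $\psi_-=O(\ep)$ it satisfies
\begin{equation}\label{Pi}
\Pi(\psi)=\psi_-^3/3+O(\ep^5),\qquad-\Pi'(\psi)=\psi_-^2+O(\ep^4).
\end{equation}

\section{Removal of a logarithmic potential well by pullback}\label{sec-corr}

The next result is purely geometric. Since the Lorentz group is not compact, the bound on the derivatives in it is essential. We obtain it by using only corrugations which act as spatial rotations in one fixed frame.

\begin{proposition}\label{prop-corr}
For every $C\geq1$ there is $C'$ with the following property. Let $L>0$ and let $N,Z,E:[0,\infty]\to[1/C,C]$ be continuous and constant on $[L,\infty]$, with $N$ nonincreasing and $Z$ nondecreasing. Set
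$$G(\tau):=-N(\tau)^2dt^2+Z(\tau)^2dz^2+E(\tau)^2(dx^2+dy^2).$$
For small $\ep>0$ there are diffeomorphisms $\Phi_\ep$ of $\RR^4$, equal to the identity near $\{|w|\geq\ep\}$, such that $|\Phi_\ep'|\leq C'$, $|(\Phi_\ep^{-1})'|\leq C'$ and, uniformly on $\RR^4$ as $\ep\to0$,
$$\Phi_\ep-\Id\to0,\qquad\Phi_\ep^*G(0)-G\big(\ep(\log(\ep/|w|))_+\big)\to0.$$
\end{proposition}

\begin{proof}
Fix a small $\delta>0$. It suffices to prove the claim with an error $O(\sqrt\delta)+o(1)$ in the last limit, where the constant depends only on $C$; afterwards we let $\delta\to0$ slowly with $\ep$.

Pick an even $K$ such that $N$, $Z$ and $E$ oscillate by at most $\delta$ on intervals of length $2L/K$. For $0\leq i\leq K$ set
$$\tau_i:=iL/K,\quad N_i:=N(\tau_{2\lfloor i/2\rfloor}),\quad Z_i:=Z(\tau_{2\lceil i/2\rceil}),\quad E_i:=E(\tau_i),\quad v_i:=(4C^2-N_i^2)^{1/2},$$
and define linear maps by
$$A_i\partial_t=2C\partial_t+v_i\partial_y,\quad A_i\partial_z=Z_i\partial_z,\quad A_i\partial_x=E_i\partial_x,\quad A_i\partial_y=\frac{E_i}{N_i}(v_i\partial_t+2C\partial_y).$$
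If $\mathbf m$ is the Minkowski metric, then $A_i^*\mathbf m=-N_i^2dt^2+Z_i^2dz^2+E_i^2(dx^2+dy^2)$. In particular $A_0^*\mathbf m=G(0)$.

Let $J_0(\alpha)=1-\alpha^2/4+O(\alpha^4)$ be the mean of $\cos(\alpha\sin s)$ over a period. For even $i<K$, let $s$ stand for the coordinate $z$ and $s'$ for $t$, and let $O_i(s)$ be the rotation of the $(z,x)$-plane by the angle $\alpha\sin s$, where $J_0(\alpha)=Z_i/Z_{i+1}$. For odd $i$, let $s=t$ and $s'=z$, and let $O_i(s)$ be the rotation of the $(x,y)$-plane by $\alpha\sin s$, where $J_0(\alpha)=v_i/v_{i+1}$. The monotonicity of $Z$ and $N$ allows us to choose such an $\alpha=O(\sqrt\delta)$. In both cases
$$M_i(s):=A_i^{-1}O_i(s)A_{i+1}-\Id$$
is $O(\sqrt\delta)$ in $\mathcal C^1$, $M_i\partial_{s'}=0$, and $M_i\partial_s$ has mean zero. Define
$$\Theta_i(t,z,w):=(t,z,w)+\chi(2w)\Big(\int_0^sM_i(r)\partial_s\,dr+M_i(s)(0,0,w)\Big).$$
The expression in the large brackets is periodic in $s$, so $\Theta_i-\Id=O(\sqrt\delta)$ in $\mathcal C^1(\RR^4)$. Hence $\Theta_i$ is a diffeomorphism. It is the identity near $\{|w|\geq1\}$, and so it preserves $\{|w|<1\}$. Moreover,
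\begin{equation}\label{axis}
\Theta_i'=A_i^{-1}O_i(s)A_{i+1}+O(|w|).
\end{equation}

Set $\varrho_i:=\ep e^{-\tau_i/\ep}$, $\Theta_i^\ep:=\varrho_i\Theta_i(\cdot/\varrho_i)$ and $\Phi_\ep:=\Theta_0^\ep\circ\dots\circ\Theta_{K-1}^\ep$. Clearly $\Phi_\ep-\Id\to0$. Consider a point with $\varrho_{i+1}\leq|w|<\varrho_i$, where $0\leq i\leq K$ and $\varrho_{K+1}:=0$. The factors with index larger than $i$ are the identity near this point, and the factor with index $i$, if any, has derivative $\Id+O(\sqrt\delta)$. A factor with index $l<i$ is evaluated where $|w|<\varrho_{l+1}=o(\varrho_l)$. By \eqref{axis}, the product of the derivatives telescopes to
$$\Phi_\ep'=A_0^{-1}\mathcal OA_i\big(\Id+O(\sqrt\delta)\big)+o(1),$$
where $\mathcal O$ is a product of spatial rotations. Thus $\mathcal O$ is orthogonal and preserves $\mathbf m$. This gives the bounds on the derivatives, as well as $\Phi_\ep^*G(0)=A_i^*\mathbf m+O(\sqrt\delta)+o(1)$. Finally, $A_i^*\mathbf m=G(\ep\log(\ep/|w|))+O(\delta)$ at our point.
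\end{proof}

\section{Arrays of thin beams: cores, balanced walls and the gluing theorem}\label{sec-glue}

\subsection{The cores}

For $\xi\in\RR^2$ set $\ell(\xi):=\log(2+|\xi|)$ and
$$\mathcal N\varrho(\xi):=\frac1{2\pi}\int_{\RR^2}\log\frac{|\xi-\xi'|}{|\xi'|}\,\varrho(\xi')\,d\xi'.$$
All functions of $\xi$ are taken real and even in the second coordinate. Let $\mathcal Y$ be the Banach space of continuous functions with $\|e\|_{\mathcal Y}:=\sup\exp(|\xi|)|e|/\ell<\infty$. Let $\mathcal X$ be the Banach space of continuous $F$ with $\Delta F\in\mathcal Y$ and $\|F\|_{\mathcal X}:=\sup\exp(|\xi|)|F|+\|\Delta F\|_{\mathcal Y}<\infty$. Interior estimates give $\mathcal X\subseteq\mathcal C^{1,1/2}_{\loc}$ and $|\nabla F|\leq C\|F\|_{\mathcal X}\,\ell\exp(-|\xi|)$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem-core}
$(i)$ There is a continuous map $e\mapsto(F,c,\mu)$ from a neighbourhood of $0$ in $\mathcal Y$ into $\mathcal X\times\RR^2$ such that, with $U:=c+\mathcal N(F^2)$,
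$$-\Delta F+4UF=\mu\Xi+e,\qquad\int F^2=2\pi.$$
At $e=0$ we have $\mu=0$, and $F=F_0$ is smooth, positive and radial. Here $\Xi:=\chi\partial_1F_0$.

$(ii)$ There are $\rho_1>2$ and a continuous map $e\mapsto(\varrho,c,\mu)$ from a neighbourhood of $0$ in $\mathcal Y_1:=\{e\in\mathcal Y\,|\,\operatorname{supp}e\subseteq\overline{B(0,\rho_1)}\}$ into $\mathcal Y_1\times\RR^2$ such that, with $U:=c+\mathcal N\varrho$,
$$\varrho-U_-^2=\mu\Xi+e,\qquad\int\varrho=2\pi.$$
At $e=0$ we have $\mu=0$, and $U=U_0$ is radial, strictly increasing in $|\xi|$ and positive for $|\xi|\geq\rho_1-1$. Here $\Xi:=\chi\partial_1U_0$.
\end{lemma}

In both cases $U(0)=c$ and $U=\ell+O(1)$, uniformly for small $e$.

\subsection{Balanced walls}

Let $I=(0,l)$ and $\beta\geq0$. For a function $u=(W,\psi,\Gamma)$ of $x$ alone, set $h(u):=W''-2\Gamma'W'+2W\psi'^2$, and let $B$ be as in \eqref{Pscalar}.

\begin{definition}
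A \emph{profile} is a smooth function $u$ on a neighbourhood of $\overline I$ such that $W,W',\psi>0$, $\psi>1$ if $\beta>0$, and
$$W''=-B,\qquad h(u)=0,\qquad\psi\sqrt W\ \mbox{is constant}.$$
\end{definition}

Profiles will be our limits. We first approximate a given profile $u$ by configurations whose filaments lie on finitely many walls. Consider parameters $p=(\gamma,(x_j,q_j,L_j)_{j=1}^M)$ with $0<x_1<\dots<x_M<l$ and $q_j,L_j>0$. Let $u_p$ be the continuous function which solves
\begin{equation}\label{ode}
W''=-B,\qquad(W\psi')'=B/2,\qquad\Gamma''=-\psi'^2+B/(4W)
\end{equation}
away from the $x_j$, whose derivative jumps at $x_j$ by
\begin{equation}\label{jump}
[u_p']=(0,\,q_j,\,-q_j^2L_j),
\end{equation}
and which has the same Cauchy data at $0$ as $u$, except that $\Gamma'(0)=\gamma$. The first two equations in \eqref{ode} give
\begin{equation}\label{hprime}
h'=-2W'\big(\Gamma''+\psi'^2-B/(4W)\big).
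\end{equation}
So $h(u_p)$ takes constant values $h_0,\dots,h_M$ on the $M+1$ subintervals, and
\begin{equation}\label{hjump}
h_j-h_{j-1}=2q_j\big(q_jL_jW'(x_j)+W(x_j)(\psi'(x_j+)+\psi'(x_j-))\big).
\end{equation}
With $\psi$ the second component of $u_p$, define
$$\mathcal E(p):=\big(h_0,\ (L_j-L,\ \psi(x_j)-q_jL_j,\ h_j-h_{j-1})_{j=1}^M\big).$$

\begin{lemma}\label{lem-walls}
For every large $L$, after an arbitrarily small increase of $l$, there are $M$ and $p_0$ such that $\mathcal E(p_0)=0$ and $\mathcal E'(p_0)$ is invertible. As $L\to\infty$, we have $u_{p_0}\to u$ uniformly, while $\sup|u_{p_0}'|$ and $\sum q_j$ stay bounded.
\end{lemma}

\begin{proof}
Set $v:=\log(\psi\sqrt W)$. Given $W''=-B$, the second equation in \eqref{ode} is equivalent to
$$v''=-v'^2-\frac{W'^2}{4W^2}-\frac B{2W}\Big(1-\frac1\psi\Big).$$
We solve this together with $W''=-B$ and $\Gamma'=(W''+2W\psi'^2)/(2W')$, starting from the Cauchy data of the profile, so that $v'(0)=0$. Whenever $v'$ reaches $-1/(2L)$, we mark a point $x_j$ and reset $v'$ to $1/(2L)$.

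As long as the solution stays near the profile, $-C\leq v''\leq-1/C$ between these points, and hence $|v'|\leq1/(2L)$. In the equations for $(W,W',\Gamma)$, the pair $(v,v')$ is then within $O(1/L)$ of its value on the profile. By Gronwall's lemma, the solution exists on a neighbourhood of $\overline I$ and stays within $O(1/L)$ of the profile, together with its first derivatives. The number $M$ of marked points is $O(L)$. We increase $l$ if it is one of them.

Set $L_j:=L$ and $q_j:=\psi(x_j)/L$. Since $[v']=1/L$, we have $[\psi']=q_j$. The relation $v'(x_j+)+v'(x_j-)=0$ says that $W(\psi'(x_j+)+\psi'(x_j-))=-\psi W'$, and hence $[\Gamma']=-q_j\psi(x_j)=-q_j^2L$. As $h=0$ and $W'>0$, \eqref{hprime} yields the third equation in \eqref{ode}. So our solution is $u_{p_0}$ for a zero $p_0$ of $\mathcal E$.

The map $\mathcal E$ is smooth near $p_0$, and its derivative is block triangular because the $j$-th triple of $\mathcal E$ does not depend on the later walls. We have $\partial h_0/\partial\gamma=-2W'(0)\neq0$. In the $j$-th diagonal block, the first two components can be solved for $L_j=L$ and $q_j=\psi(x_j)/L$. By \eqref{hjump}, the third one then becomes $2q_jW\psi\,(2v'(x_j-)+1/L)$. Its derivative in $x_j$ is $4q_jW\psi\,v''(x_j-)\neq0$.
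\end{proof}

Fix $L$ and $p_0$, and set $\mathcal J:=\mathcal E'(p_0)$. Choose a closed ball $\mathcal B$ centred at $p_0$ on which
\begin{equation}\label{newton}
|p-\mathcal J^{-1}\mathcal E(p)-p_0|\leq|p-p_0|/2.
\end{equation}
We take it so small that, for $p\in\mathcal B$, the first component of $u_p$ exceeds a constant $2W_0>0$, the $q_j$ and $L_j$ are positive, and $0<y_0<x_1<y_1<\dots<x_M<y_M<l$ for fixed points $y_j$.

\subsection{The Poisson equation on a long cylinder}

We use the variable $\zeta=s+i\theta:=(x+iy)/\ep$ on the cylinder $\mathcal Q:=[0,l/\ep]\times(\RR/2\pi\ZZ)$, and $\langle\cdot\rangle$ denotes the mean in $\theta$. For $p\in\mathcal B$, set
\begin{gather*}
\zeta_j:=x_j/\ep,\qquad r_j:=e^{-L_j/\ep},\qquad\xi_j:=(\zeta-\zeta_j)/r_j,\qquad R:=\ep^{-2},\\
D_j:=\{|\xi_j|\leq4R\},\qquad d:=\min\big\{1,\ \min_j\max\{r_j,|\zeta-\zeta_j|\}\big\}.
\end{gather*}
Notice that $\int_{\mathcal Q}d^{-2}=O(1/\ep)$. Let $\Lambda\geq1$. In the rest of this section, the constants in $O(\cdot)$ and the rates in $o(1)$ may depend on $\Lambda$, but the constants called $C$ do not.

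\begin{lemma}\label{lem-poisson}
Let $\Delta v=\Sigma:=\ep^2d^{-2}\sigma+S$ on $\mathcal Q$ and $|\partial_\theta\partial_sv|\leq\Lambda\ep^2$ on $\partial\mathcal Q$. Assume that $|\sigma|\leq\Lambda$ and $|S|\leq C\ep\sum_jr_j^{-2}e^{-|\xi_j|}\mathbf 1_{D_j}$. Set
$$\mathfrak n:=|\langle\partial_sv\rangle(0)|+\|\Sigma\|_{L^1},\qquad m_j(r):=\frac1{2\pi}\int_{|\zeta-\zeta_j|<r}\Sigma.$$
If $\zeta_j$ is the centre nearest to $\zeta$ and $r:=|\zeta-\zeta_j|$, then
\begin{align}
|\nabla v-\langle\partial_sv\rangle\partial_s|&\leq O(\ep^2)+C\mathfrak ne^{-r},&&r\geq1,\label{far}\\
|\nabla v-r^{-1}m_j(r)\partial_r|&\leq O(\ep^2/d)+C\mathfrak n+C\ep r_j/d^2,&&r\leq1,\label{near}
\end{align}
and the last term is absent if $S=0$. In particular,
\begin{equation}\label{grad}
d|\nabla v|\leq C(\mathfrak n+\ep)+O(\ep^2).
\end{equation}
\end{lemma}

\begin{proof}
The Green function $\mathcal G(\zeta):=(2\pi)^{-1}\log|1-e^\zeta|$ has mean $s_+/(2\pi)$. The derivatives of $\mathcal G-\langle\mathcal G\rangle$ are $O(e^{-|s|})$ away from the origin, and its gradient is integrable. Write
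$$v=\langle v\rangle(0)+s\langle\partial_sv\rangle(0)+\mathcal G*\Sigma+v_0.$$
Since $\Sigma=O(\ep^2)$ at distance at least $1/2$ from the centres, $\mathcal G*\Sigma$ satisfies \eqref{far}. The function $v_0$ is harmonic with $\langle v_0\rangle=0$. Its Neumann data are $O(\ep^2)$ in $\mathcal C^{0,1/2}$, because the centres lie at distance at least $1/(C\ep)$ from $\partial\mathcal Q$. Fourier expansion and boundary estimates give $\nabla v_0=O(\ep^2)$, whence \eqref{far}.

For \eqref{near}, put the origin at $\zeta_j$. Up to an error $C\mathfrak n$, we may replace $\nabla\mathcal G*\Sigma$ by the integral of $\Sigma(\zeta')$ over $|\zeta'|<2$ against the kernel $(\zeta-\zeta')/(2\pi|\zeta-\zeta'|^2)$. This kernel differs from $\mathbf 1_{|\zeta'|<r}\,\zeta/(2\pi r^2)$ by at most $C|\zeta'|/r^2$ when $|\zeta'|<r/2$, and by at most $C/|\zeta-\zeta'|$ otherwise. Integrating these bounds against $\ep^2d^{-2}|\sigma|$ and $|S|$ gives $O(\ep^2/d)$ and $C\ep r_j/d^2$ respectively.
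\end{proof}

\subsection{The gluing theorem}

We now replace each wall by a row of filaments. With $x_j$ and $q_j$ the entries of $p_0$, set
\begin{gather*}
\omega_j(\tau):=\big(0,\ -q_j\tau,\ q_j^2(L\tau-\tau^2/2)\big),\\
\tau_j(w):=\min\Big\{L,\ \ep\Big(\log\frac{\ep}{\operatorname{dist}(w,\{x_j^\ep\}\times2\pi\ep\ZZ)}\Big)_+\Big\},
\end{gather*}
where the points $x_j^\ep$ are provided by the following theorem.

\begin{theorem}\label{thm-glue}
Let $k:=\ep^{-1}e^{L/\ep}$, and let $P$ be given by \eqref{Pscalar} or, if $\beta=0$, by either of \eqref{Pscalar} and \eqref{Pvlasov}. For all small $\ep$ there are points $x_j^\ep\to x_j$ and a smooth solution $(u_\ep,f_\ep)$ of \eqref{system} and \eqref{hopf} on $I\times\RR$, with period $2\pi\ep$ in $y$, such that uniformly as $\ep\to0$
\begin{equation}\label{asympt}
u_\ep=u_{p_0}(x)+\sum_{j=1}^M\omega_j(\tau_j(w))+o(1),\qquad f_\ep=o(1).
\end{equation}
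Furthermore, $\limsup_{\ep\to0}\int_{I\times(0,1)}(|\nabla u_\ep|^2+|\nabla f_\ep|^2+k^2f_\ep^2)\,dx\,dy$ is bounded independently of $L$.
\end{theorem}

\begin{proof}
We treat \eqref{Pscalar} in STEPS 1--5 and \eqref{Pvlasov} in STEP 6. Derivatives are taken in $\zeta$. Set $\kappa:=e^{L/\ep}$ and
$$Q:=\kappa^2e^{2\Gamma}W^{-3/2},\qquad V:=2Q\sinh2\psi,\qquad\mathcal L:=-W^{-1}\dv(W\nabla\,\cdot\,).$$
On $\mathcal Q$, the system \eqref{system} reads $\Delta u=\mathcal R$ and $(\mathcal L+V)f=0$, where
\begin{align*}
\mathcal R_1&=-WVf^2-\ep^2B,\\
\mathcal R_2&=-W^{-1}\nabla W\cdot\nabla\psi+Qf^2\cosh2\psi+\ep^2B/(2W),\\
\mathcal R_3&=-|\nabla\psi|^2-|\nabla f|^2/2+Vf^2/4+\ep^2B/(4W).
\end{align*}
We solve a modified problem by Schauder's theorem, and then show that none of the modifications is active.

\underline{STEP 1: the modified problem.} Let $\mathcal K$ be the closed bounded convex set of all $(p,\sigma,b,e)$ such that $p\in\mathcal B$, $\sigma:\mathcal Q\to[-\Lambda,\Lambda]^3$ is continuous and even in $\theta$, $b:\partial\mathcal Q\to[-\Lambda,\Lambda]$ is continuous and odd in $\theta$, and $e=(e_j)\in\mathcal Y^M$ satisfies $\|e_j\|_{\mathcal Y}\leq\ep^{1/2}$. From now on $x_j,q_j,L_j$ are the entries of $p$.

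Given an element of $\mathcal K$, let $F_j,c_j,\mu_j,U_j$ correspond to $e_j$ by Lemma \ref{lem-core} $(i)$. We regard $F_j$ and $U_j$ as functions of $\zeta$ through $\xi_j$. Set
$$\chi_j:=\chi(\xi_j/R),\qquad S:=\sum_j\ep q_jr_j^{-2}(\chi_jF_j)^2.$$
Let $u=(W,\psi,\Gamma)$ be the unique solution of
\begin{equation}\label{defu}
\begin{gathered}
\Delta u=\ep^2d^{-2}\sigma+(0,S,0),\qquad\partial_\theta\partial_su=(\ep^2b,0,0)\ \mbox{on}\ \partial\mathcal Q,\\
\langle u\rangle(0)=u_p(0),\qquad\langle\partial_su\rangle(0)=\ep u_p'(0).
\end{gathered}
\end{equation}
This is an initial value problem for $\langle u\rangle$ and a Neumann problem for $u-\langle u\rangle$. By \eqref{grad}, $d|\nabla u|=O(\ep)$, and therefore $u=O(1)$.

We make two changes in the definitions of $B,Q,V,\mathcal L,\mathcal R$. First, we replace $W$ by $\eta(W)$, where $\eta$ is a fixed smooth function with $\eta\geq W_0/2$ and $\eta(W)=W$ for $W\geq W_0$. Second, in $Q$, $V$ and $\cosh2\psi$ we replace $\psi$ and $\kappa$ by
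$$\widetilde\psi:=\psi-\sum_ja_j\chi(\zeta-\zeta_j),\qquad\widetilde\kappa:=\kappa\exp\Big(\ep^{-1}\sum_jn_j\chi(\zeta-\zeta_j)\Big),$$
where the constants $a_j$ and $n_j$ are determined by
\begin{equation}\label{normal}
\widetilde\psi(\zeta_j)=\ep q_jc_j,\qquad\ep q_jr_j^2Q(\zeta_j)=1.
\end{equation}
Thus $a_j=\psi(\zeta_j)+o(1)$ and $n_j=L_j-L+o(1)$. Define $f:=\sum_j\ep q_j\chi_jF_j+f^\circ$, where
$$(\mathcal L+V_+)f^\circ=-\sum_j\ep q_j[\mathcal L,\chi_j]F_j,\qquad f^\circ=0\ \mbox{on}\ \partial\mathcal Q.$$
Let $\mathfrak h_j$ be the value of $4\ep^{-2}\langle\operatorname{Re}H\rangle$ at $s=y_j/\ep$. It is well-defined because there $4\langle\operatorname{Re}\partial^2W\rangle=\ep^2\langle\sigma_1\rangle$. Set $\mathcal E_\ep:=(\mathfrak h_0,(n_j,a_j,\mathfrak h_j-\mathfrak h_{j-1})_{j=1}^M)$.

Let $T$ be the componentwise truncation to $[-\Lambda,\Lambda]$ and $\pi_{\mathcal B}$ the nearest point projection onto $\mathcal B$. We map $(p,\sigma,b,e)$ to
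\begin{align*}
p^*&:=\pi_{\mathcal B}(p-\mathcal J^{-1}\mathcal E_\ep),\\
\sigma^*&:=T\big(\ep^{-2}d^2(\mathcal R-(0,S,0))\big),\\
b^*&:=T\big(\ep^{-2}(\Gamma_sW_\theta+\Gamma_\theta W_s-2W\psi_s\psi_\theta)\big),\\
e_j^*&:=\chi\Big(\frac{\xi_j}{2R}\Big)\Big((4U_j-r_j^2V)F_j-r_j^2(\mathcal L+\Delta)F_j+\frac{r_j^2}{\ep q_j}V_-f^\circ\Big).
\end{align*}
Notice that $\mathcal L+\Delta=-\nabla\log\eta(W)\cdot\nabla$ has order one.

\underline{STEP 2: existence of a fixed point.} The coefficients in the equation for $f^\circ$ are at most $e^{O(1/\ep)}$, and its right-hand side is at most $e^{O(1/\ep)-R}$. The energy estimate, the Poincar\'e inequality and elliptic regularity give
$$\|f^\circ\|_{\mathcal C^{1,1/2}}\leq e^{-R/2}$$
for small $\ep$. As $R=\ep^{-2}$, this beats every power of $\kappa$ and $1/r_j$.

On $D_j$, the gradient of $\mathcal G*S-\ep q_jU_j$ is $O(\ep)$. We apply \eqref{near}, with $S=0$, to $W$, $\Gamma$ and $\psi-\mathcal G*S$, and obtain
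\begin{equation}\label{coregrad}
r_j\big(|\nabla W|+|\nabla\Gamma|+|\nabla(\psi-\ep q_jU_j)|\big)=O\Big(\frac{\ep^2|\log\ep|}{1+|\xi_j|}\Big)\quad\mbox{on}\ D_j.
\end{equation}
Together with \eqref{normal}, this shows that on $D_j$
\begin{equation}\label{coreest}
\widetilde\psi=\ep q_jU_j+O(\ep^{7/4}),\qquad\ep q_jr_j^2Q=1+O(\ep^{7/4}),\qquad r_j^2V=4U_j+O(\ep^{3/4}).
\end{equation}
In particular, $\widetilde\psi$ and $V$ are positive on $D_j\cap\{|\xi_j|\geq C\}$. It follows that $\|e_j^*\|_{\mathcal Y}=O(\ep^{3/4})$, so our map sends $\mathcal K$ into itself when $\ep$ is small.

The map is continuous. For fixed $\ep$, the functions $u$, $f$ and $F_j|_{D_j}$ are bounded in $\mathcal C^{1,1/2}$. Hence $\sigma^*$, $b^*$ and $e_j^*$ are bounded in $\mathcal C^{0,1/2}$, and the $e_j^*$ are supported in a fixed disc. The image is thus relatively compact, and Schauder's theorem gives a fixed point.

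We record one more consequence of \eqref{coreest}. Up to the negligible contribution of $f^\circ$, we have $Qf^2\cosh2\widetilde\psi-S=O(\ep^{7/4})S$. So if $\mathcal R^f$ is the sum of the terms of $\mathcal R-(0,S,0)$ which contain $f$ or $S$, then
\begin{equation}\label{fterms}
\ep^{-2}d^2|\mathcal R^f|\leq C(1+|W|)\sum_je^{-|\xi_j|}+o(1)\quad\mbox{on}\ \mathcal Q.
\end{equation}

\underline{STEP 3: the limit of the fixed points.} Assume that $\Lambda$ exceeds $q_j^2$ and, away from the walls, $|u_p''|$ for all $p\in\mathcal B$. Take any sequence of fixed points with $\ep\to0$, and pass to a subsequence along which $p\to\bar p$. The entries of $\bar p$ are marked by a bar.

We begin with the discs $|\zeta-\zeta_j|\leq1$. Let $\widehat u(\tau)$ be the mean of $u$ over the circle of radius $r=e^{-\tau/\ep}$ about $\zeta_j$. Then $\widehat u'=-m_j(r)/\ep$, and for $r\geq4Rr_j$ the derivative $\widehat u''$ is the mean of $\sigma$ over that circle. At $r=4Rr_j$ we have $\tau\to\bar L_j$ and $\widehat u'\to(0,-\bar q_j,0)$. On compact subsets of $\{0<\tau<\bar L_j\}$, \eqref{near} gives $\ep^{-1}d\nabla u=-\widehat u'\partial_r+o(1)$. Hence \eqref{fterms} and $\sigma=\sigma^*$ yield
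$$\sigma=T\big(0,\ -(\log\eta)'(W)\,\widehat W'\widehat\psi',\ -\widehat\psi'^2\big)+o(1)$$
there. Since $\sigma$ is bounded, we conclude successively that $\widehat W'\to0$, $\widehat\psi'\to-\bar q_j$ and $\widehat\Gamma'\to\bar q_j^2(\bar L_j-\tau)$, uniformly for $4Rr_j\leq r\leq1$. In particular,
\begin{equation}\label{flux}
m_j(1)/\ep\to(0,\,\bar q_j,\,-\bar q_j^2\bar L_j).
\end{equation}

Next, set $\bar u(x):=\langle u\rangle(x/\ep)$. Outside the intervals $|x-x_j|\leq\ep$ we have $\bar u''=\langle\sigma\rangle$, and across such an interval $\bar u'$ changes by $m_j(1)/\ep+O(\ep)$. Along a subsequence, $\bar u$ therefore converges uniformly, and $\bar u'$ converges locally uniformly away from the $\bar x_j$. By \eqref{far}, \eqref{fterms} and \eqref{flux}, the limit solves \eqref{ode} and \eqref{jump} for the parameter $\bar p$, with the expression for the second derivatives modified by $\eta$ and $T$. This initial value problem has a locally Lipschitz right-hand side, and $u_{\bar p}$ solves it. So the limit is $u_{\bar p}$.

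As $d|\nabla u|=O(\ep)$, the function $u$ differs by $O(\ep)$ from $\bar u$ where $d=1$ and from $\widehat u$ in the discs, and it oscillates by $o(1)$ on $D_j$. Hence $a_j\to\psi_{\bar p}(\bar x_j)-\bar q_j\bar L_j$. Also $n_j\to\bar L_j-L$ and, by \eqref{far}, $\mathfrak h_j\to h_j(\bar p)$. Thus $\mathcal E_\ep\to\mathcal E(\bar p)$ and $\bar p=\pi_{\mathcal B}(\bar p-\mathcal J^{-1}\mathcal E(\bar p))$. Now \eqref{newton} forces $\bar p=p_0$.

All of these limits therefore hold as $\ep\to0$ without passing to subsequences, and \eqref{asympt} follows with $x_j^\ep$ the entries of $p$. Moreover, $p-\mathcal J^{-1}\mathcal E_\ep$ is an interior point of $\mathcal B$ for small $\ep$. So $p=p^*$ gives $\mathcal E_\ep=0$, that is,
\begin{equation}\label{matched}
a_j=n_j=0,\qquad\mathfrak h_0=\dots=\mathfrak h_M=0.
\end{equation}

\underline{STEP 4: removal of the modifications.} By \eqref{matched}, $\widetilde\psi=\psi$ and $\widetilde\kappa=\kappa$. By \eqref{asympt}, $\eta(W)=W$ and $|u|\leq C$ for small $\ep$. Up to $o(1)$, the quantity $\ep\int_{\mathcal Q}d^{-2}|\sigma|/(2\pi)$ is the integral of the mean of $|\sigma|$ with respect to $x\in I$ plus the corresponding integrals with respect to $\tau\in(0,L)$. In STEP 3 we found that $\sigma$ converges boundedly to limits which do not depend on $\Lambda$. Hence $\mathfrak n\leq C\ep$ for each component of $u$ and small $\ep$, and \eqref{grad} gives $d|\nabla u|\leq C\ep$. In view of \eqref{fterms}, the arguments of $T$ in $\sigma^*$ and $b^*$ are bounded, for small $\ep$, by a constant independent of $\Lambda$. We fix $\Lambda$ larger than this constant. Then
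\begin{equation}\label{exact}
\Delta u=\mathcal R\ \mbox{on}\ \mathcal Q,\qquad W_{s\theta}=\Gamma_sW_\theta+\Gamma_\theta W_s-2W\psi_s\psi_\theta\ \mbox{on}\ \partial\mathcal Q.
\end{equation}

The identities $e_j=e_j^*$ and the definition of $f^\circ$ give
$$(\mathcal L+V)f=\sum_j\ep q_jr_j^{-2}\mu_j\Xi(\xi_j)+\Big(\sum_j\chi_j-1\Big)V_-f^\circ.$$
The last term vanishes, because $\psi>0$ wherever all $|\xi_j|\geq R$. Indeed, on $D_j$ this was shown in STEP 2. For $4Rr_j\leq r\leq e^{-L/(2\ep)}$, \eqref{near} and STEP 3 give $r\partial_r\psi=\ep(q_j+o(1))>0$. On the rest of $\mathcal Q$, positivity follows from \eqref{asympt} and $\mathcal E(p_0)=0$.

\underline{STEP 5: the multipliers and the constraint.} By elliptic regularity, $(u,f)$ is smooth in the interior of $\mathcal Q$, and $W\in\mathcal C^{2,1/2}(\mathcal Q)$. By \eqref{noether},
$$4\bar\partial H=-2W\sum_j\ep q_jr_j^{-2}\mu_j\Xi(\xi_j)\,\partial f.$$
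We integrate the real part over $y_{j-1}\leq\ep s\leq y_j$. The left-hand side gives $\pi\ep^2(\mathfrak h_j-\mathfrak h_{j-1})=0$. The right-hand side gives a nonzero multiple of $\mu_j(\int\Xi\,\partial_1F_0+o(1))$, and $\int\Xi\,\partial_1F_0>0$. Hence all $\mu_j$ vanish, \eqref{system} holds and $H$ is holomorphic.

Since $f=0$ on $\partial\mathcal Q$, the boundary condition in \eqref{exact} says that $\operatorname{Im}H=0$ there. Thus $H$ is a real constant, and it is zero because $\mathfrak h_0=0$.

It remains to bound the energy. The set $I\times(0,1)$ contains $(1+o(1))/(2\pi\ep)$ periods. By STEP 3 and bounded convergence, the integral of $|\nabla u_\ep|^2$ tends to $\int_I|u_{p_0}'|^2+\sum_j\int_0^L|\omega_j'|^2$. The integral of $|\nabla f_\ep|^2$ tends to zero. By \eqref{normal}, that of $k^2f_\ep^2$ is $\sum_jq_j(e^{-2\Gamma}W^{3/2})(\zeta_j)+o(1)$. Since $q_jL$ and $\sum q_j$ are bounded independently of $L$, so are these limits.

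\underline{STEP 6: Vlasov matter.} Now $f=f^\circ=0$, $Q:=\kappa^2e^{2\Gamma}W^{-5/2}$, and $P=4WQ\Pi(\psi)$ in the variable $\zeta$. In STEP 1 we use Lemma \ref{lem-core} $(ii)$, with $e_j\in\mathcal Y_1$ and $S:=\sum_j\ep q_jr_j^{-2}\varrho_j(\xi_j)$. With the same two modifications and the same normalisation \eqref{normal}, we set
\begin{gather*}
\widetilde P:=4WQ\Pi(\widetilde\psi)\sum_j\chi_j,\qquad\mathcal R:=\Big(\widetilde P,\ S-\frac{\nabla W\cdot\nabla\psi}W,\ -|\nabla\psi|^2-\frac{3\widetilde P}{4W}\Big),\\
e_j^*:=-\chi_j\frac{r_j^2}{\ep q_j}Q\Pi'(\widetilde\psi)-(U_j)_-^2.
\end{gather*}
The estimate \eqref{coregrad} and the first two estimates in \eqref{coreest} are unchanged. Together with \eqref{Pi}, they show that $e_j^*\in\mathcal Y_1$ has norm $O(\ep^{3/4})$ and that the terms containing $\widetilde P$ satisfy \eqref{fterms}. So STEPS 2--4 apply. They produce a fixed point which satisfies \eqref{asympt}, \eqref{matched} and \eqref{exact}, and $\psi>0$ wherever all $|\xi_j|\geq R$. Hence $\widetilde P=P$, the equations for $W$ and $\Gamma$ hold, and $e_j=e_j^*$ gives
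$$P_\psi+4\dv(W\nabla\psi)=4W\sum_j\ep q_jr_j^{-2}\mu_j\Xi(\xi_j).$$
We conclude as in STEP 5, using \eqref{coregrad} and $\int\Xi\,\partial_1U_0>0$ to show that $\mu_j=0$.
\end{proof}

\section{Applications}\label{sec-app}

We now combine Theorem \ref{thm-glue} with Proposition \ref{prop-corr}. By translation, $I$ may be any bounded open interval.

\begin{proposition}\label{prop-limit}
Let $u$ be a profile. There are smooth solutions $(g_i,\phi_i)$ of \eqref{scalar} on $\Omega_I$, with period $2\pi$ in $y$, such that $g_i\to g[u]$ and $\phi_i-(0,0,\beta z)\to0$ uniformly. There are also diffeomorphisms $\Psi_i$ of $\Omega_I$, with $\Psi_i'$ and $(\Psi_i^{-1})'$ uniformly bounded, such that $\Psi_i^*(g_i,\phi_i)$ converges to the same limit weakly in $H^1_{\loc}$. If $\beta=0$, then $g[u]$ is also a uniform limit of metrics of smooth solutions of the Einstein--massless Vlasov system.
\end{proposition}

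\begin{proof}
Fix a large $L$ and let $1/\ep$ be an integer. For each wall, apply Proposition \ref{prop-corr} to
$$G(\tau):=g\big[u_{p_0}(x_j)+\omega_j(\min\{\tau,L\})\big].$$
Along this path $W$ is constant and $\psi$ is nonincreasing. So $N=W^{1/2}e^\psi$ is nonincreasing and $Z=W^{1/2}e^{-\psi}$ is nondecreasing, as required. The constant $C$ does not depend on $L$, because $q_jL=\psi(x_j)$.

Translate the resulting diffeomorphism to each of the tubes of radius $\ep$ about the points of $\{x_j^\ep\}\times2\pi\ep\ZZ$. The tubes are disjoint, so together these maps define a diffeomorphism $\Psi$ of $\Omega_I$. (If $I$ was enlarged in Lemma \ref{lem-walls}, we avoid this by choosing $L$ with $l$ not a marked point or, if it is one, by simply omitting that point.) By \eqref{asympt} and the uniform continuity of $u_{p_0}$,
$$\Psi^*g[u_{p_0}]-g[u_\ep]\to0\quad\mbox{uniformly as}\ \ep\to0.$$
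Since $(\Psi^{-1})'$ is bounded, $(\Psi^{-1})^*g[u_\ep]\to g[u_{p_0}]$ uniformly. As $f_\ep\to0$ and $\Psi-\Id\to0$, the fields of Subsection \ref{sub-scalar} satisfy $\phi\circ\Psi^{-1}-(0,0,\beta z)\to0$ uniformly.

The field equations are invariant under diffeomorphisms, and $u_{p_0}\to u$ as $L\to\infty$. It remains to choose $L_i\to\infty$ and then $\ep_i$ small enough. The weak convergence follows from the energy bound in Theorem \ref{thm-glue}, because $u_{\ep_i}$ is bounded and tends to $u$ locally in measure.
\end{proof}

\subsection{Vacuum limits with positive scalar curvature}

For $\beta=0$, the functions $W=x$, $\psi=x^{-1/2}$, $\Gamma=-1/(4x)$ form a profile on every bounded interval $I$ with $\overline I\subseteq(0,\infty)$. The corresponding metric is
$$g_\star:=x\big(-e^{2/\sqrt x}dt^2+e^{-2/\sqrt x}dz^2\big)+x^{-1/2}e^{-1/(2x)}(dx^2+dy^2).$$
By \eqref{ricci}, $\rho_t=\rho_z$ and
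$$\Scal(g_\star)=W^{1/2}e^{-2\Gamma}(-2\Gamma''-2\psi'^2)=\tfrac12x^{-5/2}e^{1/(2x)}>0.$$

\begin{theorem}\label{thm-main}
Let $n\geq8$, let $I$ be as above, and let $g$ be the product of $g_\star$ with the Euclidean metric of $\RR^{n-4}$, so that $\Scal(g)>0$. There are smooth Ricci-flat Lorentzian metrics $g_i$ on $\Omega_I\times\RR^{n-4}$ with the following properties.
\begin{itemize}
\item[$(i)$] $g_i\to g$ uniformly.
\item[$(ii)$] There are diffeomorphisms $\Psi_i$, with $\Psi_i'$ and $(\Psi_i^{-1})'$ uniformly bounded, such that $\Psi_i^*g_i\to g$ weakly in $H^1_{\loc}$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop-limit} with $\beta=0$, so that $m=4$ and $\phi_i\to0$ uniformly. The lifts \eqref{KK} are vacuum metrics in dimension $8$ with the properties $(i)$ and $(ii)$. For $n>8$, multiply them by $\RR^{n-8}$.
\end{proof}

\begin{remark}
In the natural orthonormal frame, the Einstein tensor of $g_\star$ is $\rho_t\operatorname{diag}(1+\psi,1-\psi,0,0)$ with $\rho_t>0$. The part $\rho_t\operatorname{diag}(1,1,0,0)$ comes from the beams. The part $\psi\rho_t\operatorname{diag}(1,-1,0,0)$ comes from their static field, and it is the stress tensor of a gas of cosmic strings.
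\end{remark}

When $\psi$ is large, the strings dominate, and this leads to the following result. By a zone of $\mathbb S^2$ we mean the open region between two parallels.

\begin{theorem}\label{thm-sphere}
Let $n\geq9$ and let $\mathcal Z$ be a zone of the round unit sphere. The product metric of $\RR^{1,n-3}\times\mathcal Z$, whose scalar curvature is $2$, is a locally uniform limit of smooth Ricci-flat Lorentzian metrics on this manifold.
\end{theorem}

\begin{proof}
In Mercator coordinates, $\mathcal Z=I\times(\RR/2\pi\ZZ)$ with the metric $\cosh^{-2}x\,(dx^2+dy^2)$ and $I$ bounded. For large $A$, put
$$\beta:=\sqrt2\,e^{-A}/A,\qquad W:=1+v/A^2,\qquad\psi:=AW^{-1/2}.$$
The equations of a profile become
$$v''=-2W^{-1/2}e^{2\Gamma+2(\psi-A)},\qquad\Gamma'=\frac{v''}{2v'}+\frac{v'}{4W^2}.$$
As $A\to\infty$, they tend to $v''=-2e^{2\Gamma}$ and $\Gamma'=v''/(2v')+v'/4$. The latter system has the solution $v=2\log(1+\tanh x)$, $\Gamma=-\log\cosh x$, for which $v'>0$. By continuous dependence, for large $A$ there are profiles $u_A$ whose $(v,\Gamma)$ converge to this solution uniformly on $\overline I$.

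In the coordinates $\tilde t=e^At$ and $\tilde z=e^{-A}z$ we have
$$g[u_A]\to-d\tilde t^2+d\tilde z^2+\cosh^{-2}x\,(dx^2+dy^2),\qquad\beta z=\sqrt2\,\tilde z/A\to0,$$
locally uniformly. By Proposition \ref{prop-limit} and a diagonal argument, this metric, with zero fields, is a locally uniform limit of solutions of \eqref{scalar} with $m=5$. Their lifts \eqref{KK}, multiplied by $\RR^{n-9}$, are the required metrics.
\end{proof}

\subsection{Dimension four}

Proposition \ref{prop-limit}, applied to $g_\star$, gives the following.

\begin{theorem}\label{thm-four}
On $\Omega_I$, the metric $g_\star$ is a uniform limit of metrics of smooth solutions of the Einstein--massless Vlasov system. It is also a uniform limit of metrics $g_i$ such that $(g_i,\phi_i)$ is a smooth solution of \eqref{scalar} with $m=4$ and $\phi_i\to0$ uniformly.
\end{theorem}

\begin{corollary}\label{cor-four}
Let $\mathcal V$ be the set of smooth Lorentzian metrics on $\Omega_I\subseteq\RR^4$ which are uniform limits of smooth vacuum metrics on every relatively compact open subset. Then either $g_\star\in\mathcal V$, or the metric of some smooth solution of the Einstein--massless Vlasov system does not belong to $\mathcal V$. In either case, $\mathcal V$ is not the class of Einstein--massless Vlasov metrics.
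\end{corollary}

\begin{proof}
The set $\mathcal V$ is closed under uniform limits among smooth Lorentzian metrics, so the alternative follows from Theorem \ref{thm-four}. The last claim holds because $\Scal(g_\star)\neq0$.
\end{proof}

\begin{remark}
We expect the first alternative, but we have not proved it. It would follow from a vacuum approximation of the solutions in STEP 6. Their light rays are trapped, so this is tied to the problem of geometric optics beyond caustics \cite[Problem 8.8]{HL3}.
\end{remark}

\appendix
\section{The solvability of the core equations in Lemma \ref{lem-core}}\label{app}

We use the following known fact \cite{CSV}, \cite[Theorems 1 and 2]{BCV}: the equation $-\Delta v+v+\frac1{2\pi}(\log|\cdot|*v^2)v=0$ on $\RR^2$ has a smooth positive radial solution which decays faster than every exponential. Its nondegeneracy is due to Bonheure, Cingolani and Van Schaftingen \cite[Theorem 3]{BCV}. We need a version with prescribed mass in weighted spaces, so we include the argument. Below, $\rho:=|\xi|$.

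\begin{proof}[Proof of Lemma \ref{lem-core}]
$(i)$ The functions $F=v/2$ and $U=(1+\frac1{2\pi}\log|\cdot|*v^2)/4$ solve
$$\Delta U=F^2,\qquad\Delta F=4UF.$$
This system is invariant under $(U,F)\mapsto\lambda^2(U,F)(\lambda\,\cdot)$, which multiplies $\int F^2$ by $\lambda^2$. We thus obtain a solution $(U_0,F_0)$ with $\int F_0^2=2\pi$. Clearly $U_0'>0$ for $\rho>0$. Also $F_0'<0$ there, because $\rho F_0'$ vanishes at $0$ and $\infty$ and its derivative $4\rho U_0F_0$ is first negative and then positive.

We apply the inverse function theorem at $(F_0,U_0(0),0)$ to the smooth map
$$\mathcal X\times\RR^2\to\mathcal Y\times\RR^2,\quad(F,c,\mu)\mapsto\Big(-\Delta F+4(c+\mathcal N(F^2))F-\mu\Xi,\ \int F^2,\ \int\Xi F\Big).$$
For large $C$, the operator $-\Delta+4U_0+C:\mathcal X\to\mathcal Y$ is an isomorphism, by the maximum principle with the barrier $\exp(-\sqrt{1+\rho^2})$. The inclusion $\mathcal X\to\mathcal Y$ and the map $\dot F\mapsto F_0\mathcal N(F_0\dot F)$ are compact. Hence the derivative is Fredholm of index zero, and it suffices to show that it is injective.

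Let $(\dot F,\dot c,\dot\mu)$ lie in its kernel and set $\dot U:=\dot c+2\mathcal N(F_0\dot F)$. Then
$$\Delta\dot U=2F_0\dot F,\qquad-\Delta\dot F+4U_0\dot F+4F_0\dot U=\dot\mu\Xi,\qquad\int F_0\dot F=\int\Xi\dot F=0.$$
The pair $(\partial_1U_0,\partial_1F_0)$ solves the two differential equations with $\dot\mu=0$. Testing the second one with $\partial_1F_0$, we find
$$\dot\mu\int\Xi\,\partial_1F_0=2\int(\dot U\Delta\partial_1U_0-\partial_1U_0\Delta\dot U)=0.$$
So $\dot\mu=0$, and we may treat the angular Fourier modes separately.

Consider the mode of order $m\geq1$, with coefficients $(\mathsf u,-\mathsf v)$. They are $O(\rho)$ at $0$ and $O(1/\rho)$ at $\infty$, and they solve the Euler--Lagrange equations of
$$\mathfrak q(\mathsf u,\mathsf v):=\int_0^\infty\Big(2\mathsf u'^2+\mathsf v'^2+\frac{m^2}{\rho^2}(2\mathsf u^2+\mathsf v^2)+4U_0\mathsf v^2-8F_0\mathsf u\mathsf v\Big)\rho\,d\rho.$$
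For $m=1$ these equations have the positive solution $(\mathsf u_1,\mathsf v_1):=(U_0',-F_0')$. Consequently, for compactly supported $a$ and $b$, an integration by parts gives
\begin{multline*}
\mathfrak q(a\mathsf u_1,b\mathsf v_1)=\int_0^\infty\Big(2\mathsf u_1^2a'^2+\mathsf v_1^2b'^2+4F_0\mathsf u_1\mathsf v_1(a-b)^2\\
+\frac{m^2-1}{\rho^2}(2a^2\mathsf u_1^2+b^2\mathsf v_1^2)\Big)\rho\,d\rho.
\end{multline*}
On the other hand, $\mathfrak q(\varphi\mathsf u,\varphi\mathsf v)=\int\varphi'^2(2\mathsf u^2+\mathsf v^2)\rho\,d\rho$, and this tends to zero for the standard cutoffs $\varphi\to1$ on $(0,\infty)$. Hence the mode vanishes if $m\geq2$, and it is a multiple of $(\partial_1U_0,\partial_1F_0)$ if $m=1$. That multiple is zero since $\int\Xi\dot F=0$.

We turn to the radial part. Subtract from it a multiple of the scaling solution $(2U_0+\rho U_0',2F_0+\rho F_0')$ so that the difference $(\mathsf u,\mathsf v)$ has $\mathsf v(0)=0$. Then
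$$\rho\mathsf u'=2\int_0^\rho F_0\mathsf v\,r\,dr,\qquad\rho(F_0\mathsf v'-F_0'\mathsf v)=4\int_0^\rho F_0^2\mathsf u\,r\,dr.$$
If $\mathsf u(0)>0$, these identities show that $\mathsf u$ and $\mathsf v/F_0$ increase on $(0,\infty)$. The second right-hand side is then positive and increasing, while its left-hand side tends to zero. The case $\mathsf u(0)<0$ is symmetric. So $\mathsf u(0)=0$, and hence $\mathsf u=\mathsf v=0$. Since $\int F_0(2F_0+\rho F_0')=2\pi$ and $\int F_0\dot F=0$, the subtracted multiple is zero as well. Thus $\dot F=0$ and $\dot c=\dot U(0)=0$.

$(ii)$ The radial solution of $\Delta U=U_-^2$ with $U(0)=-1$ is strictly increasing, changes sign at a finite radius and is harmonic beyond it. After the scaling $U\mapsto\lambda^2U(\lambda\,\cdot)$ we obtain $U_0$ with $\int(U_0)_-^2=2\pi$. Let $\rho_1-2$ be its zero. The map
$$(\varrho,c,\mu)\mapsto\Big(\varrho-(c+\mathcal N\varrho)_-^2-\mu\Xi,\ \int\varrho,\ \int\Xi\,\mathcal N\varrho\Big)$$
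is $\mathcal C^1$ from a neighbourhood of $((U_0)_-^2,U_0(0),0)$ in $\mathcal Y_1\times\RR^2$ into $\mathcal Y_1\times\RR^2$. Its derivative is a compact perturbation of the identity.

For an element of the kernel, $\dot U:=\dot c+\mathcal N\dot\varrho$ satisfies $\Delta\dot U+2(U_0)_-\dot U=\dot\mu\Xi$. Testing with $\partial_1U_0$ gives $\dot\mu=0$. For $m\geq1$, the substitution $\mathsf u=aU_0'$ turns the quadratic form of the $m$-th mode into $\int U_0'^2(a'^2+(m^2-1)\rho^{-2}a^2)\rho\,d\rho$. As in $(i)$, only a multiple of $\partial_1U_0$ remains, and $\int\Xi\dot U=0$ excludes it. The radial part is a multiple of $2U_0+\rho U_0'$. The Laplacian of this function has integral $4\pi$, so $\int\dot\varrho=0$ excludes it too. The derivative is therefore invertible, and the inverse function theorem applies.
\end{proof}

\end{document}
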